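\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
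\DeclareMathOperator{\pr}{pr}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\RHG}{\mathrm{RHG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Foliation of periodic cluster states:\\ structure theorem and classification in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the structure of periodic cluster states on qudits of prime dimension, which describe periodic measurement-based protocols and Floquet codes. In every dimension and along every generic time direction, such a state is equivalent to the foliation of a static stabilizer code that is driven by a code-preserving Clifford circuit. The equivalence uses only decoupled ancillas and a CNOT circuit of constant depth. After enlarging the unit cell, the drive can be dispensed with exactly when some non-trivial translation fixes all charges. It follows that every periodic fault-tolerant cluster state in three dimensions is equivalent to copies of the Raussendorf--Harrington--Goyal lattice, and that four is the least dimension in which periodic fault tolerance goes beyond foliation.
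\end{abstract}

\paragraph*{Keywords:} fault-tolerant cluster states, spacetime codes, Floquet codes, foliated codes, Hermitian forms, Green's homotopies.

\paragraph*{MSC 2020:} 81P73, 11E39, 13D07.

\tableofcontents

\section{\label{sec:intro}Introduction and summary}

A fault-tolerant Clifford protocol can be specified in two ways. One may start from a stabilizer code in $D-1$ space dimensions and measure its checks round after round. In measurement-based form this gives the \emph{foliation} of the code \cite{Bolt,BrownRoberts}, a cluster state in $D$ dimensions. The basic example is the Raussendorf--Harrington--Goyal (RHG) lattice \cite{RBH,RHG}, which foliates the toric code. Alternatively, one may write down a $D$-dimensional cluster state directly, measure all its qudits, and ask only that every small fault be detected or harmless. The second description mentions neither a code nor a time direction. It also covers Floquet codes \cite{HastingsHaah} and other Clifford circuits with measurements, because these can be compiled into cluster states with equivalent fault-tolerance properties \cite{Pesah}.

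How much more general is the second description? Nickerson and Bomb\'in \cite{NickersonBombin} found fault-tolerant cluster states whose graphs are not foliations, and further families were obtained from crystal structures \cite{Newman} and from fusion networks \cite{FTComplexes}. All of them are built from cell complexes and thus carry the toric code from the outset. The question of which other schemes are possible is raised in \cite{FTComplexes}. The toric code has also been recognized behind several Floquet codes by rewriting individual protocols \cite{Flavors,Bauer}, and the general problem of deciding when two spacetime codes are equivalent is put forward in \cite{Pesah}. Recently, Soule and Williamson \cite{SouleWilliamson} observed that the previously known Floquet codes all realize the spacetime phases of static codes. They went beyond these in $3+1$ dimensions by letting a linear cellular automaton act in time. To our knowledge it has remained open whether such examples exist in $2+1$ dimensions, and whether further mechanisms exist in higher dimensions.

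For static codes in the plane there is a complete answer: a translation invariant topological stabilizer code consists of copies of the toric code \cite{BDP,Haah2D}. This does not settle the spacetime problem, since a cluster state does not come with a code. Cutting it into time slices produces a circuit with measurements, but this circuit need not be reversible, whereas the structure theory of measurement dynamics in \cite{AHLM} assumes local reversibility. In fact, along some time directions no equivalent unitary evolution of a code exists, see Example~\ref{ex:four}.

In this paper we answer both questions for periodic cluster states on qudits of prime dimension $p$, including qubits. We assume no CSS structure, no underlying cell complex and no reversibility. The input is a Hermitian matrix $A$ over the Laurent polynomial ring $R=\mathbb{F}_p[\ZZ^D]$, namely the adjacency matrix of a periodic graph. Two such matrices are \emph{equivalent} if, after adding decoupled finite clusters, the states are related by a periodic CNOT circuit of constant depth. Such a circuit amounts to local classical processing of the measurement outcomes, so it identifies the two decoding problems. We show that the equivalence class of $A$ is the same datum as the stable isometry class of a \emph{Hermitian lattice} $N_A$, and we extract from $N_A$ the \emph{charge module} $E(A)$.

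In the first step, see Subsection~\ref{subsec:driven}, we prove that $A$ is equivalent to the foliation of a \emph{driven code}: in each round the checks of one fixed stabilizer code are measured, and then one fixed Clifford circuit preserving this code is applied (Theorem~\ref{th:driven}). This is possible along a given time direction if and only if $A$ has retarded and advanced \emph{Green's homotopies} in that direction, which holds for all directions outside finitely many hyperplanes. No translation symmetry is lost. The code is topological if and only if $A$ is fault-tolerant, and it is unique up to ancillas and Clifford automata (Proposition~\ref{propo:unique}). To find it, we choose a free sublattice $F\subseteq N_A$ whose Gram matrix has retarded and advanced inverses. Their difference turns the quotient $F^\#/F$ of the dual lattice by $F$ into a module of Pauli operators, time translation becomes the circuit, and $N_A/F$ becomes the code.

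In the second step, see Subsection~\ref{subsec:static}, we decide when the drive is needed. After enlarging the unit cell, $A$ is equivalent to an ordinary foliated code if and only if some non-trivial translation acts as the identity on $E(A)$ (Theorem~\ref{th:static}).

In the last step, see Subsection~\ref{subsec:three}, we combine this criterion with Haah's classification of planar codes. After enlarging the unit cell, every periodic fault-tolerant cluster state in three dimensions is equivalent to $\kappa$ copies of the RHG lattice, and $\kappa$ is a complete invariant (Theorem~\ref{th:three}). Thus the phenomenon of \cite{SouleWilliamson} cannot occur in $2+1$ dimensions, and in higher dimensions a code evolving under an automaton is the only mechanism there is. This does not conflict with \cite{NickersonBombin}, where the graphs themselves are compared: equivalent graphs can have different numerical thresholds. We make no claims about non-periodic graphs or composite qudit dimensions.

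Several of our tools are borrowed. The polynomial formalism is due to Haah \cite{HaahModules}, and it is applied to foliated CSS codes in \cite{Wang}. Our charge module is modelled on the static invariants of Ruba and Yang \cite{RubaYang}. Green's witnesses, Green's homotopies and the retarded-minus-advanced pairing are lattice versions of notions that Benini, Musante and Schenkel developed for complexes of differential operators \cite{GreenHyp,BMS}. The passage from a form over $R$ to a form with an automorphism in one variable fewer is the monodromy construction of knot theory \cite{RanickiKnots}. Related constructions for invertible forms appear in \cite{HaahQCA}.

The paper is organized as follows. Section~\ref{sec:prelim} introduces Hermitian lattices, cluster states and foliations. Section~\ref{sec:Green} proves that Green's witnesses exist generically and computes the lattice of a foliation. Section~\ref{sec:main} contains the three main theorems. Appendix~\ref{app:forms} proves the facts on Hermitian forms that enter the second of them.

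\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:lattices}Hermitian lattices}

We fix a prime $p$, the field $\kk=\mathbb{F}_p$ and a free abelian group $\Gamma$ of rank $D\geq1$, written multiplicatively. The group ring $R=\kk[\Gamma]$ and its fraction field $\KK$ carry the involution $\bar\gamma=\gamma^{-1}$. We write $A^\dagger$ for the conjugate transpose of a matrix and $C^{-\dagger}:=(C^\dagger)^{-1}$. Hermitian matrices $A$ and $G^\dagger AG$, with $G$ invertible, are called \emph{congruent}. We often display a Hermitian form as an expression $v^\dagger Av$, with the understanding that substitutions are made in both arguments. A matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with square blocks is called \emph{split}.

We use the following facts from commutative algebra, see \cite{Eisenbud} for the first two.
\begin{enumerate}[label=(F\arabic*)]
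\item Let $\RR$ be a localization of a polynomial ring over $\kk$. Every finitely generated $\RR$-module $M$ has a finite free resolution. Consequently, $M$ is projective if $\Ext^i_\RR(M,\RR)=0$ for all $i\geq1$, and $M$ is stably free if it is projective.
\item The dual of a finitely generated module over a regular local ring of dimension at most two is free.
\item Finitely generated projective modules over a Laurent polynomial ring over $\kk$ are free \cite{Swan}.
\end{enumerate}

\begin{defi}\label{defi:lattice}
A \emph{lattice} is a finitely generated torsion-free $R$-module $N$ with a non-degenerate Hermitian form $b:N\times N\to R$, antilinear in the first argument. Its \emph{dual} is
\begin{equation}
N^\#:=\{w\in N\otimes_R\KK:\ b(N,w)\subseteq R\}\supseteq N\,.
\end{equation}
A Hermitian matrix $A\in\Mat_q(R)$ defines the lattice $N_A:=R^q/\ker A$ with $b(v,w)=v^\dagger Aw$. A lattice is \emph{constant} if it is isometric to $N_\Delta$ for a symmetric matrix $\Delta$ over $\kk$. Two lattices are \emph{stably isometric} if they become isometric after forming orthogonal sums with constant lattices.
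\end{defi}

The form $b$ identifies $N^\#$ antilinearly with $\Hom_R(N,R)$. If $A$ is the Gram matrix of any finite generating family of $N$, then $N\cong N_A$ by non-degeneracy. Constant lattices are free and equal to their duals, because $\Delta$ is congruent over $\kk$ to the sum of an invertible matrix and a zero matrix.

\begin{lem}\label{lem:metabolic}
For every Hermitian $c\in\Mat_r(R)$, the matrix $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ defines a constant lattice.
\end{lem}
\begin{proof}
No element of $\Gamma\setminus\{1\}$ equals its inverse. Hence $c=\psi+\psi^\dagger+c_0$, with $c_0$ diagonal over $\kk$. The substitution $w\mapsto w-\psi u$ in $u^\dagger cu+u^\dagger w+w^\dagger u$ replaces $c$ by $c_0$.
\end{proof}

To \emph{enlarge the unit cell} means to replace $\Gamma$ by a subgroup $\Gamma'$ of finite index. Put $R'=\kk[\Gamma']$ and let $\pr:R\to R'$ delete all monomials outside $\Gamma'$. A lattice $(N,b)$ over $R$ becomes the lattice $(N,\pr\circ b)$ over $R'$. Coset representatives form an $R'$-basis of $R$ that is orthonormal for $\pr(\bar xy)$. Therefore constant lattices stay constant, and $\pr$ induces a natural isomorphism $\Hom_R(-,R)\cong\Hom_{R'}(-,R')$. In particular, $N^\#$ and $\Ext^i_R(N,R)$ are unchanged as $R'$-modules.

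\subsection{\label{subsec:cluster}Periodic cluster states}

We identify $R^q$ with the finitely supported $\kk$-valued functions on $\Gamma\times\{1,\dots,q\}$ and denote their standard scalar product by a dot. A Hermitian matrix $A\in\Mat_q(R)$ is then the adjacency matrix of a periodic graph of finite range, with edge weights in $\kk$ and with loops allowed. Let $\chi(a)=e^{2\pi\mathrm{i}a/p}$. On a finite quotient of $\Gamma$, the associated cluster state is
\begin{equation}
|A\rangle\propto\sum_v\theta_A(v)\,|v\rangle\,,\qquad\text{where}\quad\theta_A(v+w)=\theta_A(v)\,\theta_A(w)\,\chi(v\cdot Aw)\,.
\end{equation}
One takes $\theta_A(v)=\chi(\frac12v\cdot Av)$ for odd $p$, and $\theta_A(v)=\mathrm{i}^{\,v\cdot Av}$, evaluated on integer lifts, for $p=2$. Every qudit is measured in the $X$ basis. For qubits, a loop turns this into a $Y$ measurement.

Up to phases, the state is stabilized by the operators $X^vZ^{Av}$. So for $v\in\ker A$ the value of $X^v$ is deterministic. Faults of type $X$ do not affect the measurements. A fault $Z^e$ changes the value of $X^v$ if $v\cdot e\neq0$, and it has no effect at all if $e\in\im A$. This motivates the following definition, compare \cite{Newman,Pesah,Wang}.

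\begin{defi}\label{defi:cluster}
A \emph{periodic cluster state} is a Hermitian matrix $A\in\Mat_q(R)$. Its \emph{detectors} are the elements of $\ker A$. A \emph{fault} $e\in R^q$ is \emph{trivial} if $e\in\im A$, and \emph{undetectable} if $v^\dagger e=0$ for all detectors $v$. We call $A$ \emph{fault-tolerant} if every undetectable fault is trivial.
\end{defi}

\begin{defi}\label{defi:equiv}
A \emph{CNOT circuit} is a product of invertible matrices over $\kk$ and of elementary matrices, i.e.\ matrices that differ from the identity in one off-diagonal entry. Two periodic cluster states are \emph{equivalent}, written $A\sim A'$, if
\begin{equation}
G^\dagger(A\oplus\Delta)\,G=A'\oplus\Delta'
\end{equation}
for a CNOT circuit $G$ over $R$ and symmetric matrices $\Delta,\Delta'$ over $\kk$.
\end{defi}

\begin{rem}\label{rem:equiv}
The summand $\Delta$ adds to each unit cell a finite cluster that is connected to nothing else. Every undetectable fault on it is trivial. The map $|v\rangle\mapsto|G^{-1}v\rangle$ is a periodic circuit of constant depth, made of CNOT and single-qudit multiplication gates, and it takes one state to the other up to Pauli operators. Since it maps $X$-type operators to $X$-type operators, it can be replaced by linear processing of the outcomes. The maps $e\mapsto G^\dagger e$ and $v\mapsto G^{-1}v$ identify faults, trivial faults and detectors, and they preserve the pairing. They and their inverses have bounded range, and all this persists on every torus. Hence decoders can be transferred between equivalent states, and the weights of faults change by at most a constant factor.
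\end{rem}

\begin{propo}\label{propo:equiv}
One has $A\sim A'$ if and only if $N_A$ and $N_{A'}$ are stably isometric.
\end{propo}
\begin{proof}
Necessity is clear. For sufficiency we absorb the constant summands into $A$ and $A'$, so that there are surjections $\pi:R^q\to N$ and $\pi':R^{q'}\to N$ onto one lattice with Gram matrices $A$ and $A'$. Choose matrices $\alpha,\beta$ with $\pi'=\pi\alpha$ and $\pi=\pi'\beta$. Then
\begin{equation}
(\pi,0)\,G=(0,\pi')\qquad\text{for}\qquad G=\mat{1}{\alpha}{0}{1}\mat{1}{0}{-\beta}{1}\,.
\end{equation}
Thus $G^\dagger(A\oplus0)G=0\oplus A'$, and it remains to permute the two blocks.
\end{proof}

\begin{defi}\label{defi:charge}
The \emph{charge module} of $A$ is $E(A):=\bigoplus_{i\geq0}E^i(A)$, where
\begin{equation}
E^0(A):=N_A^\#/N_A\,,\qquad E^i(A):=\Ext^i_R(N_A,R)\quad\text{for }i\geq1\,.
\end{equation}
\end{defi}

This is a finitely generated torsion module. It is invariant under equivalence and is unchanged when the unit cell is enlarged. Multiplication by $A$ identifies $N_A$ with the trivial faults, and $N_A^\#$ with the module $R^q\cap A\KK^q$ of undetectable faults. Hence $E^0(A)$ is the torsion submodule of $\coker A$, and
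\begin{equation}\label{eqn:FT}
A\text{ is fault-tolerant}\quad\Longleftrightarrow\quad E^0(A)=0\,.
\end{equation}
Furthermore, $E^1(A)=\coker\big(\Hom_R(R^q,R)\to\Hom_R(\ker A,R)\big)$ consists of the finite consistent patterns of violated detectors, modulo those caused by finite faults.

\begin{ex}\label{ex:Koszul}
Let $f=(f_1,f_2,f_3)$ be a regular sequence in $R$ that generates the ideal $I$. Its Koszul complex
\begin{equation}\label{eqn:Koszul}
0\longrightarrow R\overset{f}{\longrightarrow}R^3\overset{\delta}{\longrightarrow}R^3\longrightarrow R\longrightarrow R/I\longrightarrow0\,,\qquad\delta v=f\times v\,,
\end{equation}
is exact, and $-\delta^\dagger$ is the corresponding map for $\bar f$. Put $A_f:=\left(\begin{smallmatrix}0&\delta\\\delta^\dagger&0\end{smallmatrix}\right)$. Then $\coker A_f\cong I\oplus\bar I$ is torsion-free, so $A_f$ is fault-tolerant. From $N_{A_f}\cong R^3/R\bar f\oplus R^3/Rf$ we obtain
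\begin{equation}
E(A_f)=E^1(A_f)\cong R/I\oplus R/\bar I\,.
\end{equation}
If $D=3$ and $f_i=1-\gamma_i$ for a basis $\gamma_1,\gamma_2,\gamma_3$ of $\Gamma$, then $\delta$ is the boundary map from the faces to the edges of the cubic lattice. In this case $A_f$ is the \emph{RHG lattice}, denoted by $\RHG$, and $E(\RHG)\cong\kk^2$.
\end{ex}

\subsection{\label{subsec:codes}Stabilizer codes and foliations}

A \emph{time direction} is a surjective homomorphism $\tau:\Gamma\to\ZZ$. We always choose $t\in\Gamma$ with $\tau(t)=1$ and put $S:=\kk[\ker\tau]$, so that $R=S[t^{\pm1}]$. The Pauli operators $X^{e_X}Z^{e_Z}$ on $n$ qudits per spatial cell are labelled, up to phases, by $e=(e_Z,e_X)\in P:=S^{2n}$. Their commutators are encoded by the symplectic form
\begin{equation}
\lambda:=\eta^\dagger-\eta\,,\qquad\eta:=\mat0100\,.
\end{equation}
A \emph{code} is a submodule $L\subseteq P$ with $L\subseteq L^\perp$. It is \emph{topological} if $L=L^\perp$. The \emph{trivial code} is $S\oplus0\subset S^2$. A \emph{Clifford automaton} is an invertible matrix over $S$ that preserves $\lambda$. A \emph{Clifford circuit} is a product of the automata
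\begin{equation}\label{eqn:gates}
\mat1B01\,,\qquad\mat10B1\,,\qquad\mat C00{C^{-\dagger}}\,,
\end{equation}
where $B$ is Hermitian and $C$ is a CNOT circuit over $S$. The first two describe CZ and phase gates in the $Z$ basis and in the $X$ basis. Such gates generate the Clifford group of any finite set of qudits up to Pauli operators, so every periodic Clifford circuit of finite depth has this form for a suitable unit cell. We will need one theorem about codes.

\begin{theo}[{Haah \cite[Theorem~I.1]{Haah2D}}]\label{th:Haah}
Let $\ker\tau$ have rank two and let $L$ be a topological code. After enlarging the spatial unit cell, there is a Clifford circuit that maps $L$ to a direct sum of toric codes and trivial codes.
\end{theo}

\begin{defi}\label{defi:foliation}
A \emph{drive} is a Clifford circuit with a given factorization
\begin{equation}\label{eqn:drive}
U=\mat1{B_0}01\mat C00{C^{-\dagger}}\mat10{-B_1}1
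\end{equation}
into matrices of the types \eqref{eqn:gates}. A \emph{driven code} is a code $L$ together with a drive $U$ such that $UL=L$. Given a matrix $\sigma$ whose columns generate $L$, its \emph{foliation} is the periodic cluster state
\begin{equation}\label{eqn:Fol}
\Fol(L,U):=\mat{K_U}{\sigma}{\sigma^\dagger}{\sigma^\dagger\eta\sigma}\,,\qquad K_U:=\mat{B_0}{1-tC}{1-t^{-1}C^\dagger}{B_1}\,.
\end{equation}
For $B_0=B_1=0$ and $C=1$ we write $\Fol(L)$ and call it the \emph{static foliation} of $L$.
\end{defi}

The block $\sigma^\dagger\eta\sigma$ is Hermitian because $\sigma^\dagger\lambda\sigma=0$. By Proposition~\ref{propo:phase} below, the equivalence class of $\Fol(L,U)$ does not depend on $\sigma$. The static foliation is the construction of \cite{Bolt,BrownRoberts}. For the toric code, the non-zero block of $\Fol(L)$ is, up to signs, the middle differential in the mapping cone of $1-t$ on the chain complex of the square lattice. This is the RHG lattice.

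\begin{rem}\label{rem:circuit}
Let us spell out what the foliation does. Round $j$ contains registers $x_j,z_j,u_j$, one for each of the three block rows in \eqref{eqn:Fol}. Summing the amplitude $\theta$ over $z_j$ and $u_j$ gives, up to normalization, the matrix element from $|x_j\rangle$ to $|x_{j+1}\rangle$ of
\begin{equation}
\widehat U\ \sum_u\theta_{\sigma^\dagger\eta\sigma}(u)\,X^{\sigma_Xu}Z^{\sigma_Zu}\,,
\end{equation}
where $\widehat U$ is a unitary implementing \eqref{eqn:drive}. The summands form a representation of the additive group of all $u$, so the sum is a multiple of a syndrome projector. Thus each round measures the checks $\sigma$ and then applies $U$. Faults on $x_j$, $z_j$ and $u_j$ are $Z$ errors, $X$ errors and wrong outcomes, respectively.

This computation does not use $UL=L$, and the data $\sigma$ and $U$ may vary from round to round. Concatenating a periodic sequence of such rounds therefore turns any periodic Clifford circuit with Pauli measurements into a periodic cluster state. In this way our results apply to Floquet codes. See \cite{Pesah} for a general treatment of such compilations.
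\end{rem}

\section{\label{sec:Green}Green's witnesses}

In this section we single out the time directions along which a cluster state has a well-behaved evolution. We then attach a phase space to this evolution and compute it for foliations.

\subsection{\label{subsec:existence}Existence along generic time directions}

Fix a time direction $\tau$. We call $0\neq f\in R$ \emph{hyperbolic} if its highest and lowest coefficients as a Laurent polynomial in $t$ are units of $S$. Since $S$ is a domain, products, conjugates and divisors of hyperbolic elements are hyperbolic. If $f$ is hyperbolic, then $R/fR$ is finitely generated over $S$, and $f$ is invertible in both rings of formal Laurent series
\begin{equation}
R_+:=S(\!(t)\!)\,,\qquad R_-:=S(\!(t^{-1})\!)\,.
\end{equation}
These are domains. They are flat over $R$, being localizations of completions of the Noetherian rings $S[t]$ and $S[t^{-1}]$.

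\begin{defi}\label{defi:witness}
A \emph{Green's witness} for $A$ along $\tau$ is a matrix $W$ over $R$ such that $AWA=fA$ for some hyperbolic $f$. \emph{Retarded and advanced Green's homotopies} are matrices $\Lambda_\pm$ over $R_\pm$ such that $A\Lambda_\pm A=A$.
\end{defi}

\begin{lem}\label{lem:localize}
Let $0\neq f\in R$ annihilate $E(A)$ and put $\RR:=R[(f\bar f)^{-1}]$.
\begin{enumerate}[label=(\alph*)]
\item There is a matrix $W$ over $\RR$ with $AWA=A$.
\item There is a constant lattice $T$ such that $(N_A\oplus T)\otimes_R\RR$ is free of positive rank and has an invertible Gram matrix over $\RR$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $M=N_A\otimes_R\RR$. Since $E^i(A)\otimes\RR=0$ for $i\geq1$, the module $M$ is projective by (F1). Since $E^0(A)\otimes\RR=0$, the form $b$ identifies $M$ with its dual. Over $\RR$, the matrix $A$ is therefore the composite of the split surjection $\RR^q\to M$, an isomorphism and a split injection. This gives (a). By (F1), $M$ becomes free after adding copies of the constant lattice with Gram matrix $(1)$, which gives (b).
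\end{proof}

The next result adapts the finiteness criteria of Bieri and Strebel \cite{BieriStrebel} and of Ranicki \cite{RanickiNovikov}.

\begin{propo}\label{propo:witness}
For a periodic cluster state $A$ and a time direction $\tau$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $A$ has a Green's witness.
\item $A$ has retarded and advanced Green's homotopies.
\item $E(A)$ is annihilated by a hyperbolic element.
\item $E(A)$ is finitely generated over $S$.
\end{enumerate}
They hold for all time directions outside a finite union of hyperplanes in $\Hom(\Gamma,\ZZ)$.
\end{propo}
\begin{proof}
For (i)$\Rightarrow$(ii), expand $f^{-1}W$ in $R_\pm$. The implication (iii)$\Rightarrow$(i) follows from Lemma~\ref{lem:localize}~(a) by clearing denominators, and (iii)$\Rightarrow$(iv) is clear. For the other two implications it suffices to find
\begin{equation}\label{eqn:fpm}
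f_\pm\in\Ann E(A)\cap\big(1+t^{\pm1}S[t^{\pm1}]_{\geq0}\big)\,,
\end{equation}
where $S[t^{\pm1}]_{\geq0}$ stands for the polynomial ring $S[t]$ for the upper sign and $S[t^{-1}]$ for the lower sign. Indeed, $f_++t^mf_-$ is then hyperbolic for large $m$, which is (iii).

Under (iv), we obtain $f_\pm$ by applying the Cayley--Hamilton theorem to the $S$-linear maps $t^{\mp1}$ on $E(A)$.

Under (ii), the matrix $A\Lambda_\pm$ is an idempotent with the same image as $A$. So the image and the cokernel of $A$ over $R_\pm$ are projective. By flatness, they are $N_A\otimes R_\pm$ and $\coker A\otimes R_\pm$, and we get $E^i(A)\otimes R_\pm=0$ for $i\geq1$. The module $E^0(A)\otimes R_\pm$ is a torsion submodule of a projective module over a domain, so it vanishes too. As $E(A)$ is finitely generated and $R_\pm$ is flat, it follows that $1=\sum_ia_ig_i$ with $a_i\in\Ann E(A)$ and $g_i\in R_\pm$. Truncating the series $g_i$ at sufficiently high order gives \eqref{eqn:fpm}.

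Finally, choose $0\neq f\in\Ann E(A)$. If $\tau$ takes distinct values on the monomials of $f$, then $f$ is hyperbolic. This excludes only finitely many hyperplanes.
\end{proof}

\subsection{\label{subsec:phase}The phase space of a foliation}

Let $h\in\KK$ be a fraction with hyperbolic denominator and let $h_\pm\in R_\pm$ be its two expansions. We denote by $\res(h)\in S$ the coefficient of $t^0$ in the formal series $h_+-h_-$. The expansions agree exactly when they are finite, so
\begin{equation}\label{eqn:res}
h\in R\quad\Longleftrightarrow\quad\res(t^jh)=0\ \text{ for all }j\in\ZZ\,.
\end{equation}

\begin{defi}\label{defi:frame}
A \emph{frame} of a lattice $N$ is a free sublattice $F\subseteq N$ of the same rank whose Gram determinant is hyperbolic. Its \emph{phase space} is $F^\#/F$, with the $S$-valued \emph{retarded-minus-advanced pairing} $\omega:=\res\circ\,b$.
\end{defi}

The Gram determinant annihilates $F^\#/F$, so $\omega$ is defined on $F^\#$. It descends to the quotient by \eqref{eqn:res}. One has $F\subseteq N\subseteq N^\#\subseteq F^\#$. For every $R$-module $M$ with $F\subseteq M\subseteq F^\#$, another application of \eqref{eqn:res} gives
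\begin{equation}\label{eqn:perp}
(M/F)^\perp=M^\#/F\,,
\end{equation}
where $M^\#$ is defined as in Definition~\ref{defi:lattice}.

\begin{propo}\label{propo:phase}
Let $U$ be a drive and let $F$ be the free lattice with Gram matrix $K_U$.
\begin{enumerate}[label=(\alph*)]
\item The determinant of $K_U$ is hyperbolic, and $(F^\#/F,\omega)\cong(P,\lambda)$, with $t$ acting as $U^{-1}$.
\item The assignment $N\mapsto L:=N/F$ is a bijection from the lattices $N$ with $F\subseteq N\subseteq F^\#$ to the codes $L\subseteq P$ with $UL=L$. Moreover, $N\cong N_{\Fol(L,U)}$.
\item One has $E^0(\Fol(L,U))\cong L^\perp/L$. The module $E(\Fol(L,U))$ is annihilated by $\det(1-tU)$, and $E(\Fol(L))$ is annihilated by $1-t$.
\end{enumerate}
\end{propo}
\begin{proof}
Multiplying out \eqref{eqn:drive}, we find
\begin{equation}
U=\mat{C-B_0C^{-\dagger}B_1}{B_0C^{-\dagger}}{-C^{-\dagger}B_1}{C^{-\dagger}}\,,\qquad Y:=\eta^\dagger-t\,\eta U=\mat{tC^{-\dagger}B_1}{-tC^{-\dagger}}{1}{0}\,.
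\end{equation}
The matrix $Y$ is invertible over $R$, and block multiplication gives $K_UY=1-tU$. Hence $\det K_U$ is a unit multiple of $\det(1-tU)$, which is hyperbolic. Since $Y=\eta(1-tU)+\lambda$, we also get
\begin{equation}\label{eqn:Kinv}
K_U^{-1}=\eta+\lambda\,(1-tU)^{-1}\,.
\end{equation}
We identify $F^\#=K_U^{-1}R^{2n}$ with $R^{2n}$ through multiplication by $K_U$. Then $b(e,e')=e^\dagger K_U^{-1}e'$, and $F=K_UR^{2n}=(1-tU)R^{2n}$. So the inclusion $P\subset R^{2n}$ induces an isomorphism $P\cong F^\#/F$ under which $t$ acts as $U^{-1}$. For $e,e'\in P$, the two expansions of \eqref{eqn:Kinv} give
\begin{equation}\label{eqn:expansions}
b(e,e')_+=e^\dagger\eta e'+\sum_{j\geq0}t^j\,e^\dagger\lambda U^je'\,,\qquad b(e,e')_-=e^\dagger\eta e'-\sum_{j<0}t^j\,e^\dagger\lambda U^je'\,.
\end{equation}
Thus $\omega(e,e')=e^\dagger\lambda e'$, which proves (a).

The $R$-modules $N$ between $F$ and $F^\#$ correspond to the $S$-submodules $L\subseteq P$ with $UL=L$. By \eqref{eqn:perp}, one has $N\subseteq N^\#$ if and only if $L\subseteq L^\perp$. In this case $N$ is generated by the columns of $K_U$ and of $\sigma$. The three blocks of their Gram matrix are $K_UK_U^{-1}K_U=K_U$, $K_UK_U^{-1}\sigma=\sigma$ and $\sigma^\dagger K_U^{-1}\sigma=\sigma^\dagger\eta\sigma$, where the last equality follows from \eqref{eqn:expansions} and $UL=L\subseteq L^\perp$. This proves (b).

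Equation \eqref{eqn:perp} gives $N^\#/N\cong L^\perp/L$. Since $F^\#$ is free and $F^\#/N\cong P/L$, we have $\Ext^i_R(N,R)\cong\Ext^{i+1}_R(P/L,R)$ for $i\geq1$. So every element of $R$ that annihilates $P$ annihilates the charge module, which proves (c).
\end{proof}

The last result of this section shows that static foliation respects the usual equivalence of codes.

\begin{lem}\label{lem:circuit}
For every code $L$ and every Clifford circuit $V$, one has $\Fol(VL)\sim\Fol(L)$. The static foliation of the trivial code has a constant lattice.
\end{lem}
\begin{proof}
Put $s=(1-t)^{-1}$. By the previous proof, the lattice of $\Fol(L)$ is
\begin{equation}
N(L)=RL+(1-t)R^{2n}\subseteq R^{2n}\,,\qquad b(e,e')=e^\dagger(\eta+s\lambda)\,e'\,.
\end{equation}
For the trivial code, the vectors $(1,0)$ and $(0,1-t^{-1})$ form a basis with split Gram matrix.

For the first claim we may assume that $V$ is one of the matrices \eqref{eqn:gates}. It maps $N(L)$ onto $N(VL)$ and pulls the form back to $V^\dagger\eta V+s\lambda$. For the third type, $V^\dagger\eta V=\eta$ and we are done. For the first two types the pullback is
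\begin{equation}
b_B(e,e')=b(e,e')+\xi(e)^\dagger B\,\xi(e')\,,
\end{equation}
with $\xi(e)=e_X$ and $\xi(e)=e_Z$, respectively. Define $\zeta:R^n\to N(L)$ by $\zeta y=((1-t)y,0)$ and $\zeta y=(0,(1-t^{-1})y)$, respectively. Then $b(\zeta y,e)=y^\dagger\xi(e)$ and $\xi\zeta=0$.

Let $T=R^n\oplus R^n$ carry the form $u^\dagger Bu+u^\dagger w+w^\dagger u$, which is constant by Lemma~\ref{lem:metabolic}. Consider the endomorphism
\begin{equation}
(e,u,w)\longmapsto\big(e-\zeta y,\ u+\xi(e),\ w\big)\,,\qquad y:=Bu+w\,,
\end{equation}
of $N(L)\oplus T$. It is invertible because $\xi\zeta=0$. It changes the form on the first summand by $-y^\dagger\xi-\xi^\dagger y$ and the form on the second by $y^\dagger\xi+\xi^\dagger y+\xi^\dagger B\xi$. Hence it is an isometry from $(N(L),b_B)\oplus T$ to $(N(L),b)\oplus T$, and Proposition~\ref{propo:equiv} applies.
\end{proof}

\section{\label{sec:main}Foliation and classification}

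By Proposition~\ref{propo:phase}, a cluster state is equivalent to a foliation as soon as its lattice has, stably, a frame with Gram matrix $K_U$. We construct such a frame first for an unspecified drive and then, when possible, for the trivial one.

\subsection{\label{subsec:driven}Driven foliations}

\begin{lem}\label{lem:normal}
Let $F$ be a free lattice of rank $r\geq1$ with hyperbolic Gram determinant. There is a constant lattice $T$ such that $F\oplus T$ has a frame with Gram matrix $K_U$ for some drive $U$. In this drive, $C$ is a permutation matrix and $B_1$ is diagonal with entries $0$ and $1$.
\end{lem}
\begin{proof}
We first arrange that the longest timelike edges form straight wires, and then subdivide these wires.

\paragraph{Leading coefficient:} Let $A_1$ be the Gram matrix of $F$ and $d=\det A_1=\bar d$. Let $\mu\in R^\times$ be the term of $d$ of highest degree in $t$, so that $g:=\mu^{-1}d\in1+t^{-1}S[t^{-1}]$. Put $G:=1+t^m\mu^{-1}\adj A_1$. Since $\adj A_1$ is Hermitian and $A_1\adj A_1=d$, we get
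\begin{equation}
A_2:=G^\dagger A_1G=t^mg+t^{-m}\bar g+\big(A_1+\bar\mu^{-1}g\,\adj A_1\big)\,.
\end{equation}
The bracket does not depend on $m$. For large $m$ we therefore have
\begin{equation}\label{eqn:monic}
A_2=t^m+t^{-m}+\sum_{|j|<m}a_j\,t^j\,,\qquad a_j=a_{-j}^\dagger\in\Mat_r(S)\,.
\end{equation}
In particular $\det A_2\neq0$. So the columns of $G$ are a basis of a sublattice $F_2\subseteq F$ of rank $r$ with Gram matrix $A_2$.

\paragraph{Subdivision:} Let $n=mr$ and write $x,z\in R^n$ in blocks $x_j,z_j\in R^r$, for $0\leq j<m$. Define $C$ by $(C^\dagger x)_j=x_{j-1}$, with indices modulo $m$, and put $B_1=\diag(1,0,\dots,0)$ in block form. Let the only non-zero blocks of $B_0$ be
\begin{equation}
(B_0)_{00}=a_0+2\,,\qquad(B_0)_{j0}=a_j\,,\qquad(B_0)_{0j}=a_{-j}\qquad(1\leq j<m)\,.
\end{equation}
Put $y_j=x_j-t^{-1}x_{j-1}$, $y'=(y_1,\dots,y_{m-1})$ and $z'=(z_1,\dots,z_{m-1})$. The form with matrix $K_U$ is
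\begin{equation}\label{eqn:square}
(z_0+y_0)^\dagger(z_0+y_0)+\big(x^\dagger B_0x-y_0^\dagger y_0\big)+y'^\dagger z'+z'^\dagger y'\,,
\end{equation}
and $(z_0+y_0,x_0,y',z')$ is a system of coordinates on $R^{2n}$. For $y'=0$ one has $x_j=t^{-j}x_0$ and $y_0=(1-t^{-m})x_0$. There the second term of \eqref{eqn:square} equals
\begin{equation}
x_0^\dagger\Big(2+\sum_{|j|<m}a_jt^j-(2-t^m-t^{-m})\Big)x_0=x_0^\dagger A_2x_0\,.
\end{equation}
In general it is thus of the form $x_0^\dagger A_2x_0+y'^\dagger Jx_0+x_0^\dagger J^\dagger y'+y'^\dagger cy'$, with $c$ Hermitian. The substitution $z'\mapsto z'-Jx_0$ removes the cross terms. Hence $K_U$ is congruent to $1\oplus A_2\oplus\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$. By Lemma~\ref{lem:metabolic}, the lattice of $K_U$ is isometric to $F_2\oplus T$ with $T$ constant.
\end{proof}

\begin{theo}\label{th:driven}
Let $A$ be a periodic cluster state and $\tau$ a time direction. Then $A\sim\Fol(L,U)$ for a driven code $(L,U)$ along $\tau$ if and only if $A$ has a Green's witness along $\tau$. In particular, every periodic cluster state is equivalent to the foliation of a driven code, along every time direction outside a finite union of hyperplanes. The code $L$ is topological if and only if $A$ is fault-tolerant.
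\end{theo}
\begin{proof}
If $A\sim\Fol(L,U)$, then the hyperbolic element $\det(1-tU)$ annihilates $E(A)$ by Proposition~\ref{propo:phase}~(c). So $A$ has a Green's witness by Proposition~\ref{propo:witness}.

Conversely, let $A$ have a Green's witness, so that a hyperbolic $f$ annihilates $E(A)$. By Lemma~\ref{lem:localize}~(b), there is a lattice $N$, stably isometric to $N_A$, which over $\RR=R[(f\bar f)^{-1}]$ has a non-empty basis with invertible Gram matrix. Multiplying by a power of $f\bar f$, we may take this basis in $N$. Its Gram determinant is a unit of $\RR$. It therefore divides a power of $f\bar f$ and is hyperbolic. So $N$ has a frame. By Lemma~\ref{lem:normal}, some $N\oplus T$ with $T$ constant has a frame with Gram matrix $K_U$. Proposition~\ref{propo:phase}~(b) gives $N\oplus T\cong N_{\Fol(L,U)}$, and Proposition~\ref{propo:equiv} gives $A\sim\Fol(L,U)$.

The remaining claims follow from Proposition~\ref{propo:witness} and from $E^0(A)\cong L^\perp/L$, see \eqref{eqn:FT}.
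\end{proof}

The code obtained in this way is an invariant of the cluster state and the time direction.

\begin{propo}\label{propo:unique}
Suppose that $\Fol(L_1,U_1)\sim\Fol(L_2,U_2)$ along the same time direction. Then, after adding copies of the trivial code to both, $L_1$ and $L_2$ are related by a Clifford automaton.
\end{propo}
\begin{proof}
By Propositions~\ref{propo:equiv} and~\ref{propo:phase}, there is a lattice $N$ of positive rank with frames $F_1,F_2$ such that $(F_i^\#/F_i,N/F_i)\cong(P_i,L_i)$. Here we used that adding a constant lattice to both $N$ and $F_i$ does not change this pair. If $d$ is the Gram determinant of $F_2$, then $dF_1\subseteq dF_2^\#\subseteq F_2$, so $dF_1$ is a frame contained in $F_1\cap F_2$. Apply Lemma~\ref{lem:normal} to it and add the resulting constant lattice everywhere. We obtain a frame $F_3\subseteq F_1\cap F_2$ with Gram matrix $K_{U_3}$, and thus a code $L_3=N/F_3$ in $P_3=F_3^\#/F_3$. It suffices to show, for $i=1,2$, that $(P_3,L_3)$ is isomorphic to the sum of $(P_i,L_i)$ and trivial codes.

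Put $I=F_i/F_3\subseteq L_3$. By \eqref{eqn:perp}, we have $I^\perp=F_i^\#/F_3$ and hence $(I^\perp/I,L_3/I)\cong(P_i,L_i)$. The quotient $P_3/I=F_3^\#/F_i$ is the cokernel of a square matrix $G$ over $R$ whose determinant divides $\det K_{U_3}$ and so is hyperbolic. For every maximal ideal $\mathfrak m\subset S$, this determinant is non-zero in the domain $(S/\mathfrak m)[t^{\pm1}]$. Thus $G$ is injective modulo $\mathfrak m$, i.e.\ $\Tor_1^S(P_3/I,S/\mathfrak m)=0$. It follows that the finitely generated $S$-module $P_3/I$ is projective. So $I$ is a direct summand of $P_3$, and it is free by (F3).

Let the columns of $\iota$ be a basis of $I$. Then $\iota^\dagger\lambda\iota=0$, and there is a matrix $\iota'$ with $\iota'^\dagger\lambda\iota=1$. Replacing $\iota'$ by $\iota'+\iota\,(\iota'^\dagger\eta\iota')$, we also achieve $\iota'^\dagger\lambda\iota'=0$. The columns of $\iota$ and $\iota'$ span a standard symplectic module $Q$ in which $I$ is a sum of trivial codes. We have $P_3=Q\oplus Q^\perp$ and $I^\perp=I\oplus Q^\perp$. Since $I\subseteq L_3\subseteq I^\perp$, we conclude that $L_3=I\oplus(L_3\cap Q^\perp)$ and $(Q^\perp,L_3\cap Q^\perp)\cong(P_i,L_i)$.
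\end{proof}

\subsection{\label{subsec:static}Static foliations}

We now characterize the cluster states for which no drive is needed. The proof relies on three lemmas about Hermitian forms, which are deferred to Appendix~\ref{app:forms}.

\begin{theo}\label{th:static}
For a periodic cluster state $A$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item After enlarging the unit cell, $A\sim\Fol(L)$ for some time direction and some code $L$.
\item Some $\gamma\in\Gamma\setminus\{1\}$ acts as the identity on $E(A)$.
\end{enumerate}
\end{theo}
\begin{proof}
If (i) holds, then the time translation $t$ acts as the identity on $E(A)$ by Proposition~\ref{propo:phase}~(c).

Assume (ii). After enlarging the unit cell we have $\Gamma=\Gamma_0\times\gamma^\ZZ$, and we take $t=\gamma$ and $S=\kk[\Gamma_0]$. Put $N=N_A$. We shall add constant lattices to $N$ without changing the notation. Our aim is to find a frame whose Gram matrix is that of the trivial drive.

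\paragraph{A polynomial Gram matrix:} The element $s=(1-t)^{-1}$ satisfies $s+\bar s=1$, and
\begin{equation}
R[s]=S[s,s^{-1},\bar s^{-1}]\,.
\end{equation}
By Lemma~\ref{lem:localize}~(b) with $f=1-t$, we may assume that $N\otimes R[s]$ is free with an invertible Gram matrix. By Lemma~\ref{lem:glue}, we may further assume that this matrix is $\phi(s)$ for some $\phi\in\GL_r(S[X])$. As $s$ is transcendental over $S$, the Hermitian property of $\phi(s)$ is a polynomial identity. It implies that $\phi(\xi)$ is Hermitian whenever $\xi+\bar\xi=1$.

\paragraph{A split Gram matrix:} Put $s'=(1-t^4)^{-1}$. The ring $R[s']$ contains $s$, and $s'+\bar s'=1$. For an indeterminate $y=\bar y$, the matrix $\phi(s+y(s'-s))$ is Hermitian and invertible over $R[s'][y]$. By Lemma~\ref{lem:Karoubi}, we may therefore assume that $N\otimes R[s']$ has a basis $(v_i)$ whose Gram matrix $\phi'$ is the sum of $\phi(s')$ and a split matrix. In particular, $\phi'$ is invertible over $S[s']$.

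Now enlarge the unit cell by replacing $t$ with $t'=t^4$, and put $R'=S[t'^{\pm1}]$. The vectors $t^jv_i$, for $0\leq j\leq3$, form a basis of $N\otimes_{R'}R'[s']$. Since $\pr(t^{j'-j}\phi')=\delta_{jj'}\phi'$, their Gram matrix is $\phi'^{\oplus4}$. By Lemma~\ref{lem:four}, this module also has a basis $(u_i,w_i)$ with split Gram matrix, i.e.
\begin{equation}
b(u_i,u_j)=b(w_i,w_j)=0\,,\qquad b(u_i,w_j)=\delta_{ij}\,.
\end{equation}

\paragraph{The frame:} Put $f=1-t'$. Choose $e\geq0$ such that $N$ contains all $\bar f^{\,e}u_i$ and $f^ew_i$, and let $\ell\geq2e$ be a power of $p$. The vectors $\bar f^{\,e}u_i$ and $f^{\ell-e}w_i$ span a free sublattice of $N$ of full rank, and
\begin{equation}
b\big(\bar f^{\,e}u_i,\,f^{\ell-e}w_j\big)=f^\ell\,\delta_{ij}=(1-t'^{\,\ell})\,\delta_{ij}\,,
\end{equation}
because the characteristic is $p$. Enlarge the unit cell once more, replacing $t'$ by $t''=t'^{\,\ell}$. After reordering the basis, the Gram matrix of our sublattice becomes
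\begin{equation}
\mat0{1-t''}{1-t''^{-1}}0\,.
\end{equation}
This is $K_U$ for the trivial drive. Propositions~\ref{propo:phase}~(b) and~\ref{propo:equiv} now give (i).
\end{proof}

\subsection{\label{subsec:three}Classification in three dimensions}

In low dimensions, fault tolerance forces the criterion of Theorem~\ref{th:static} to hold.

\begin{lem}\label{lem:finite}
If $D\leq3$ and $A$ is fault-tolerant, then $E(A)$ is finite. Hence, after enlarging the unit cell, $A$ is equivalent to the static foliation of a topological code.
\end{lem}
\begin{proof}
By \eqref{eqn:FT}, $N_A=N_A^\#$ is the dual of a finitely generated module. By (F2), it is free at every prime of height at most two, and so at every non-maximal prime. Thus $E(A)$ has finite length. The residue fields of $R$ at maximal ideals are finite, so $E(A)$ is finite and a subgroup of finite index in $\Gamma$ acts trivially on it. Theorem~\ref{th:static} applies, and the code is topological because $L^\perp/L\cong E^0(A)=0$.
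\end{proof}

\begin{theo}\label{th:three}
Let $A$ be a fault-tolerant periodic cluster state in dimension $D=3$. Then $\kappa:=\frac12\dim_\kk E(A)$ is an integer and, after enlarging the unit cell,
\begin{equation}
A\sim\RHG^{\oplus\kappa}\,.
\end{equation}
Two such states become equivalent after enlarging the unit cell if and only if they have the same $\kappa$.
\end{theo}
\begin{proof}
We first reduce to RHG lattices and then compare RHG lattices for different bases.

\paragraph{Reduction:} By Lemma~\ref{lem:finite}, we may assume that $A\sim\Fol(L)$ for a topological code $L$ in two dimensions. Static foliation commutes with direct sums and with enlarging the spatial unit cell. By Theorem~\ref{th:Haah} and Lemma~\ref{lem:circuit}, $A$ is therefore equivalent, over a subgroup $\Gamma'\subseteq\Gamma$ of finite index, to some number $\kappa$ of copies of the foliated toric code. The latter is the RHG lattice for a basis of $\Gamma'$. Example~\ref{ex:Koszul} gives $\dim_\kk E(A)=2\kappa$.

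\paragraph{Independence of the basis:} The lattice of $\RHG$ is a direct sum $M'\oplus M$ of two isotropic submodules, with $M\cong\im\delta$. As the lattice equals its dual, the form identifies $M'$ with the conjugate dual of $M$. So the lattice is determined by the module $M$, and adding a free summand to $M$ adds a constant lattice. By \eqref{eqn:Koszul}, $M$ is a second syzygy of the trivial module $\kk$, and this remains true when the unit cell is enlarged. By Schanuel's lemma, any two second syzygies of $\kk$ are isomorphic after adding free summands. Hence the RHG lattices for any two bases of subgroups of finite index are equivalent over the intersection of these subgroups.

This proves the first claim for the RHG lattice of any basis of $\Gamma$. The second claim follows because $\dim_\kk E(A)$ is an invariant.
\end{proof}

By Remark~\ref{rem:equiv}, the decoding problem of any such state reduces, through linear maps of bounded range, to that of $\kappa$ copies of the RHG lattice. The following example shows that the restriction on the dimension in Lemma~\ref{lem:finite}, and the restriction on the time direction in Theorem~\ref{th:driven}, are both necessary.

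\begin{ex}\label{ex:four}
Let $D\geq4$ and let $w,x_1,x_2,x_3$ be part of a basis of $\Gamma$. Choose three distinct monic irreducible polynomials $g_i\in\kk[w]$, all different from $w$, and put $f_i=x_i-g_i(w)$. The fault-tolerant state $A_f$ of Example~\ref{ex:Koszul} is a fractalized RHG lattice of the kind introduced in \cite{SouleWilliamson}. The ring $R/I$ is a Laurent polynomial ring in $D-4$ variables over
\begin{equation}
\kk\big[w,(wg_1g_2g_3)^{-1}\big]\,.
\end{equation}
By unique factorization, $\Gamma$ embeds into its group of units. So no non-trivial translation fixes $E(A_f)$. By Theorem~\ref{th:static}, $A_f$ is not equivalent to a static foliation, for any unit cell and any time direction.

For $D=4$ we can list the directions allowed by Theorem~\ref{th:driven}. The ring $R/I$ is finite over $S$ if and only if it is integral over $S$. This holds if and only if every valuation of $\kk(w)$ that vanishes on $\ker\tau$ is non-negative on $R/I$. The only valuations that take negative values on $R/I$ are those at $w,g_1,g_2,g_3$ and $\infty$. The condition for $R/\bar I$ is the same. Hence, up to sign, exactly five time directions fail: the four coordinate directions and $(1,\deg g_1,\deg g_2,\deg g_3)$. Along every other direction, such as $(1,1,0,0)$, the state is equivalent to a three-dimensional topological code driven by a unitary circuit of constant depth.
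\end{ex}

\appendix

\section{\label{app:forms}Hermitian forms over rings with \texorpdfstring{$s+\bar s=1$}{an element of trace one}}

This appendix proves the three lemmas used in Theorem~\ref{th:static}. In each of them an element $s$ with $s+\bar s=1$ plays the role of $\frac12$, so that the case $p=2$ is included.

\begin{lem}\label{lem:glue}
Let $\OO=S[s]$ be a polynomial ring with $\bar s=1-s$. Let $M$ be a free module over $\OO[s^{-1},\bar s^{-1}]$ with a Hermitian form $b$ whose Gram matrix is invertible. After adding copies of the form $(1)$, the module $M$ has a basis whose Gram matrix lies in $\GL_r(\OO)$.
\end{lem}
\begin{proof}
Choose bases $(v_i)$ and $(w_i)$ of $M$ with $b(w_i,v_j)=\delta_{ij}$. Let $M_1$ be the $\OO[s^{-1}]$-span of the $v_i$, let $M_2$ be the $\OO[\bar s^{-1}]$-span of the $w_i$, and put $M_0=M_1\cap M_2$. Localization commutes with intersections, so $M_0[s^{-1}]=M_1$ and $M_0[\bar s^{-1}]=M_2$. Since $s+\bar s=1$, the $\OO$-module $M_0$ is finitely generated and projective. Adding a copy of $(1)$ to $M$ adds a copy of $\OO$ to $M_0$. By (F1), we may thus assume that $M_0$ is free.

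A basis of $M_0$ is obtained from $(v_i)$ by some $G_1\in\GL_r(\OO[s^{-1}])$ and from $(w_i)$ by some $G_2\in\GL_r(\OO[\bar s^{-1}])$. Its Gram matrix $G_2^\dagger G_1$ lies in $\GL_r(\OO[s^{-1}])$. Being Hermitian, it also lies in $\GL_r(\OO[\bar s^{-1}])$. The claim follows from $\OO[s^{-1}]\cap\OO[\bar s^{-1}]=\OO$.
\end{proof}

The next lemma is a form of Karoubi's homotopy invariance theorem. We follow the linearization argument of \cite{Ojanguren}.

\begin{lem}\label{lem:Karoubi}
Let $\RR$ be a commutative ring with involution that contains an element $s$ with $s+\bar s=1$. Let $\Phi$ be an invertible Hermitian matrix over $\RR[y]$, where $\bar y=y$. Then $\Phi(0)$ and $\Phi(1)$ become congruent over $\RR$ after adding a split matrix.
\end{lem}
\begin{proof}
Suppose that $\Phi$ has degree $d\geq2$ in $y$, with leading coefficient $c=c^\dagger$. In the form $v^\dagger\Phi v+u^\dagger w+w^\dagger u$, substitute $u\mapsto u+yv$ and $w\mapsto w-s\,y^{d-1}cv$. The result is
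\begin{equation}
v^\dagger(\Phi-y^dc)v+u^\dagger w+w^\dagger u+y\,(v^\dagger w+w^\dagger v)-y^{d-1}(s\,u^\dagger cv+\bar s\,v^\dagger cu)\,,
\end{equation}
which has degree less than $d$. By induction we may assume that $\Phi=\Phi_0(1+y\nu)$, with $\Phi_0=\Phi(0)$ invertible and $\nu$ a matrix over $\RR$. The inverse $\sum_j(-y\nu)^j$ of $1+y\nu$ is a polynomial, so $\nu$ is nilpotent. Since $\Phi_0\nu$ is Hermitian, we have $\nu^\dagger\Phi_0=\Phi_0\nu$ and therefore
\begin{equation}
(1-s\nu)^\dagger\,\Phi_0(1+\nu)\,(1-s\nu)=\Phi_0\,(1-\bar s\nu)(1+\nu)(1-s\nu)=\Phi_0(1+\nu')\,,
\end{equation}
with $\nu'\in\nu^2\RR[\nu]$. Again $\Phi_0\nu'$ is Hermitian. After finitely many repetitions the nilpotent term vanishes, so $\Phi(1)$ is congruent to $\Phi_0$.
\end{proof}

\begin{lem}\label{lem:four}
Let $\RR$ be a commutative $\kk$-algebra with a $\kk$-linear involution that contains an element $s$ with $s+\bar s=1$. For every invertible Hermitian matrix $\phi$ over $\RR$, the matrix $\phi^{\oplus4}$ is congruent to a split matrix.
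\end{lem}
\begin{proof}
Choose $\alpha,\beta\in\kk$ with $\alpha^2+\beta^2=-1$. The matrix $\left(\begin{smallmatrix}\alpha&\beta\\-\beta&\alpha\end{smallmatrix}\right)$ gives a congruence between $\phi\oplus\phi$ and $(-\phi)\oplus(-\phi)$. So $\phi^{\oplus4}$ is congruent to two copies of $\phi\oplus(-\phi)$. Finally,
\begin{equation}
G^\dagger\mat\phi00{-\phi}G=\mat0110\qquad\text{for}\qquad G=\mat1{s\,\phi^{-1}}1{-\bar s\,\phi^{-1}}\,,
\end{equation}
and taking determinants shows that $G$ is invertible.
\end{proof}

\end{document}
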